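\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of some gaps in the Lagrange and Markov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeffreys, Matheus and Moreira found an explicit number near $3.938$ that lies in the Markov spectrum $M$ but not in the Lagrange spectrum $L$. They also showed that infinitely many maximal gaps of $M$ accumulate at Freiman's gap. We give short, self-contained proofs of both theorems. For the first, three linear inequalities replace the case analysis for self-replication, and local uniqueness is reduced to nine values of one rational function. For the second, a direct comparison of scales replaces the irrationality argument.
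\end{abstract}

\maketitle

\section{Introduction}

The quality of the rational approximations to an irrational number $\alpha$ is measured by $\limsup_{q\to\infty}(q\|q\alpha\|)^{-1}$, where $\|\cdot\|$ is the distance to $\Z$. The finite values of this quantity form the \emph{Lagrange spectrum} $L$. The analogous problem for indefinite binary quadratic forms leads to the \emph{Markov spectrum} $M\supset L$.

We work with Perron's description of these sets. For $a\in\{1,2,3,\dots\}^{\Z}$, put
\[
x_n=[0;a_{n+1},a_{n+2},\dots],\qquad y_n=[0;a_{n-1},a_{n-2},\dots],\qquad \lambda_n(a)=a_n+x_n+y_n.
\]
We call $x_n,y_n$ the \emph{tails} of $a$, and $X_n=a_n+x_n$, $Y_n=a_n+y_n$ its \emph{complete quotients}. Then $M$ is the set of finite \emph{Markov values} $m(a)=\sup_n\lambda_n(a)$. We use only two facts about the spectra, both classical \cite[Chapters 1 and 3]{CF}.
\begin{itemize}
\item[(A)] $L$ is the closure of the set of Markov values of periodic sequences.
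\item[(B)] $M$ is closed, and every element of $M$ equals $m(a)=\lambda_0(a)$ for some $a$.
\end{itemize}

Sequences are written as strings of digits, with an asterisk at position $0$ and a bar over a period. The transpose $w^t$ of a word is its reversal. Reversing a sequence does not change its Markov value. The last entry of a finite continued fraction may be any real number $\geq1$. Recall that $[c_0;c_1,c_2,\dots]$ increases with its entries of even index and decreases with those of odd index.

Freiman proved that $M\ne L$ \cite{Fr68}. He later showed \cite{Fr75} that $L$ contains $[\mu,\infty)$ and that $(\nu,\mu)$ is a maximal gap of $M$, that is, a component of its complement. Here
\begin{align*}
\nu&=\lambda_0(\overline{323444}313134^*313121133\overline{313121})=4.52782953841\ldots,\\
\mu&=\lambda_0(\overline{121313}22344^*3211\overline{313121})=4.52782956616\ldots.
\end{align*}
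See \cite{CF,LMMR} for background. This note reproves the two theorems of Jeffreys, Matheus and Moreira \cite{JMM}.

\subsection{A portion of $M\setminus L$}

\begin{theorem}[\cite{JMM}]\label{t:1}
The set $M\setminus L$ meets $(3.938,3.939)$. More precisely, it contains
\[
m(\overline{12}331113311321231133311121211333^*\overline{11121211333})=3.938776241989784909\ldots.
\]
\end{theorem}

When it was found, this was the largest known element of $M\setminus L$. Erazo, Jeffreys and Moreira \cite{EJM} have since found elements near $3.942$. We prove Theorem~\ref{t:1} in Section~\ref{s:ML}. We do not revisit the further description of this region in \cite{JMM}, such as its Hausdorff dimension.

\subsection{Maximal gaps of $M$}

\begin{theorem}[\cite{JMM}]\label{t:2}
There are infinitely many distinct maximal gaps $(\alpha_n,\beta_n)$ of $M$ with $\beta_n\to\nu$.
\end{theorem}

Section~\ref{s:Fr} establishes what we need about Freiman's gap, and Section~\ref{s:gaps} deduces Theorem~\ref{t:2}.

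\subsection{Comparison with earlier arguments}

The plan for Theorem~\ref{t:1}, local uniqueness followed by self-replication, comes from the work of Freiman \cite{Fr68}, Flahive \cite{Fl} and Matheus--Moreira \cite{MM}. So does the use of a period of odd length. The period itself and the short words in Lemmas~\ref{l:forb} and~\ref{l:small} are from \cite{JMM}. The arXiv version of that paper carries out the two steps digit by digit, in sixteen and eleven lemmas respectively.

Here we treat $x_0+y_0$ as a known constant. An upper bound for one tail is then a lower bound for the other, and this bound improves whenever it falls in an interval containing no tail. A few such exchanges give local uniqueness. For self-replication we compare $\lambda_{-11}$, $\lambda_0$ and $\lambda_{11}$. Since the period is odd, a deviation from the periodic sequence changes sign from one period to the next, and this determines the whole next period at once.

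The content of Section~\ref{s:Fr} is due to Freiman. In \cite{JMM} it is largely quoted from \cite[Appendix D]{LMMR}. We prove it by the same exchange of bounds. Theorem~\ref{t:2} is obtained in \cite{JMM} from a thickness criterion in the spirit of \cite{Mo} and the multiplicative independence of two quadratic units. Erazo, Matheus and Moreira \cite{EMM} develop those tools to show that the boundary of $M$ has positive dimension near $\nu$. We keep the idea of comparing gaps in the two sets of tails. However, one of these sets has gaps at so many scales that no independence is needed.

All the numerical inequalities below concern explicit rational numbers or quadratic irrationals. No computer search is involved.

\section{A portion of $M\setminus L$ near $3.938$}\label{s:ML}

Let $w=1112121133$, so that the period in Theorem~\ref{t:1} is $w3$. The maps
\[
f(z)=[3;w,z]=3+\frac{528z+161}{833z+254},\qquad g(z)=[3;w^t,z]=3+\frac{254z+161}{833z+528}
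\]
have the respective fixed points
\[
X=\frac{\theta-254}{833}=3.6338539\ldots,\qquad Y=\frac{\theta-528}{833}=3.304922334675\ldots,
\]
where $\theta=\frac12(3281+\sqrt{3281^2+4})$. Both maps have determinant $-1$, so
\begin{equation}\label{e:fg}
f(z)-X=-\frac{z-X}{\theta(833z+254)},\qquad g(z)-Y=-\frac{z-Y}{\theta(833z+528)}.
\end{equation}
Put $\eps=8.8\cdot10^{-12}$ and
\[
j_0=\lambda_0(\overline{w3^*})=X+Y-3=\frac{\sqrt{3281^2+4}}{833}=3.9387762419810280267\ldots.
\]
We shall show that $(j_0,j_0+\eps)$ misses $L$ and contains the number in Theorem~\ref{t:1}.

\subsection{Local uniqueness}

All digits in this section are at most $3$, so all tails lie in $(1/4,4/5)$.

\begin{lemma}\label{l:forb}
If $m(a)<3.939$, then $a$ contains none of $131$, $312$, $313$, and every occurrence of $231$ extends to $2123113$. The transposed statements also hold.
\end{lemma}

\begin{proof}
For $13^*1$ we have $x_0+y_0>1$. For $3^*12$ and $3^*13$ we have $x_0+y_0>[0;1,2,4]+1/4>0.939$.

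Now consider $23^*1$. By the above, $a_2=1$ and $x_0>[0;1,1,3,2]=9/16$. Hence $y_0<0.3765<[0;2,1,9/5]$, which gives $a_{-3}\geq2$. As $312$ is excluded, $a_{-3}=2$ and $y_0>[0;2,1,3]=4/11$. Hence $x_0<0.5754<[0;1,1,14/5]$, which gives $a_3=3$.
\end{proof}

When $m(a)<3.939$, every complete quotient $c$ therefore satisfies
\begin{equation}\label{e:cq}
c<[3;1,2]=\tfrac{11}{3}\qquad\text{and}\qquad c\notin[k-\tfrac15,k+\tfrac14]\quad\text{for all }k\in\Z.
\end{equation}
The lemma also shows that $2113$ must be followed by $3$. Since $7/4=[1;1,3]$, we get
\begin{equation}\label{e:1133}
a_n=2\ \text{ and }\ \tfrac74<X_{n+1}<\tfrac94\quad\Longrightarrow\quad a_{n+1}\dots a_{n+4}=1133.
\end{equation}

\begin{lemma}\label{l:small}
Let $a\in\{1,2,3\}^\Z$ avoid $131$, $312$, $213$ and $313$. Then $\lambda_0(a)<3.9381$ in each of the following cases and their transposes:
\begin{itemize}
\item[(i)] $a_0\leq2$, or $a_{-1},a_1\geq2$;
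\item[(ii)] $2123^*113$;
\item[(iii)] $133^*1$ or $233^*1$;
\item[(iv)] $333^*112$ or $333^*113$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), $\lambda_0<2+8/5$ or $\lambda_0<3+8/9$. In the other cases $x_0+y_0$ is less than, respectively,
\begin{gather*}
[0;1,1,3,4]+[0;2,1,2,4]=\tfrac{17}{30}+\tfrac{13}{35},\\
[0;1,1,1,3,2]+[0;3,2,1,3]=\tfrac{16}{25}+\tfrac{11}{37},\qquad [0;1,1,2]+[0;3]=\tfrac35+\tfrac13.
\end{gather*}
Each of these sums is below $0.9381$.
\end{proof}

\begin{proposition}\label{p:uniq}
If $3.93877624<m(a)=\lambda_0(a)<3.93877625$, then $a=\dots w3^*w\dots$ up to transposition.
\end{proposition}

\begin{proof}
Up to transposition, the two lemmas leave only $a=\dots333^*111\dots$. We now use $x_0+y_0=0.93877624\ldots$ three times, together with Lemma~\ref{l:forb}.
\begin{itemize}
\item From $y_0>[0;3,3,4]=13/43$ we get $x_0<30/47=[0;1,1,1,3,4]$. So $a_4\le2$, and $x_0<[0;1,1,1,2,1,3]=26/41$.
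\item Hence $y_0>7/23=[0;3,3,2]$. So $a_{-3}=a_{-4}=1$, and $y_0<[0;3,3,1,1,1,4]=51/167$.
\item Hence $x_0>19/30=[0;1,1,1,2,1,2]$.
\end{itemize}
With $u=X_7$ and $v=Y_{-5}$, it follows that
\begin{align*}
x_0&=[0;1,1,1,2,1,2,u]=\frac{19}{30}+\frac1{900u+330},\\
y_0&=[0;3,3,1,1,v]=\frac7{23}+\frac1{529v+299}.
\end{align*}
The hypothesis now gives
\[
1095<\Phi(u,v)<1095.1,\qquad\text{where}\quad\Phi(u,v)=\frac{10^6}{900u+330}+\frac{10^6}{529v+299}.
\]

We have $u<11/3$ by \eqref{e:cq}. Since $a_{-4}=1$, Lemma~\ref{l:forb} gives $v<[3;2,1,2,4]=118/35$. These bounds start the two chains in the following table. In each row, the third column follows from the first two because $\Phi$ decreases in both variables. The last column then follows from \eqref{e:cq}, together with the absence of $131$ in row three and of $312$ in row six.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
\text{given}&\text{value of }\Phi&\text{hence}&\text{and so}\\ \hline
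u<\frac{11}3&\Phi(\frac{11}3,\frac{33}{19})\approx1096.64&v>\frac{33}{19}=[1;1,\frac{14}5]&v>[1;1,\frac{13}4]=\frac{30}{17}\\
v>\frac{30}{17}&\Phi(\frac{32}9,\frac{30}{17})\approx1094.63&u<\frac{32}9=[3;\frac95]&u<[3;\frac94]=\frac{31}9\\
u<\frac{31}9&\Phi(\frac{31}9,\frac{16}9)\approx1098.36&v>\frac{16}9=[1;1,3,2]&v>[2;\frac{11}3]=\frac{25}{11}\\
v>\frac{25}{11}&\Phi(\frac94,\frac{25}{11})\approx1090.73&u<\frac94&\\ \hline
v<\frac{118}{35}&\Phi(\frac{36}{25},\frac{118}{35})\approx1095.20&u>\frac{36}{25}=[1;2,\frac{11}3]&u>[1;2]=\frac32\\
u>\frac32&\Phi(\frac32,\frac{13}4)\approx1090.72&v<\frac{13}4&v<[2;1,3]=\frac{11}4\\
v<\frac{11}4&\Phi(\frac74,\frac{11}4)\approx1095.14&u>\frac74&
\end{array}
\]
Thus $7/4<u<9/4$, and \eqref{e:1133} gives $a_1\dots a_{10}=w$.

In particular $u=[1;1,3,c]$ with $3<c<11/3$, so $83/47<u<23/13$. Since
\[
\Phi(\tfrac{23}{13},\tfrac{49}{18})\approx1095.23\qquad\text{and}\qquad\Phi(\tfrac{83}{47},\tfrac{131}{48})\approx1094.82,
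\]
the number $v$ lies between $49/18=[2;1,2,1,3/2]$ and $131/48=[2;1,2,1,9/4]$. By \eqref{e:cq}, $v=[2;1,2,1,c']$ with $3/2<c'<2$. So $v=[2;1,2,1,1,1,\dots]$, which means that $a_{-10}\dots a_{-1}=w$.
\end{proof}

\subsection{Self-replication}

\begin{proposition}\label{p:rep}
If $m(a)<j_0+\eps$, then every occurrence of $w3w$ in $a$ is followed by $3w$.
\end{proposition}

\begin{proof}
Shift $a$ so that $a=\dots w3^*w\dots$, and put $s=X_0-X$ and $r=Y_0-Y$. We have $X_0=f(X_{11})$ and $Y_0=g(Y_{-11})$, while
\[
\lambda_{11}=X_{11}+g(Y_0)-3,\qquad\lambda_{-11}=Y_{-11}+f(X_0)-3.
\]
By \eqref{e:fg}, the bounds $\lambda_0,\lambda_{11},\lambda_{-11}<j_0+\eps$ read
\[
s+r<\eps,\qquad -As-\frac rB<\eps,\qquad -Cr-\frac sD<\eps.
\]
Here $A,B,C,D>10^6$ are values of the denominators in \eqref{e:fg}. In particular $A=\theta(833X_{11}+254)$ and $X_{11}-X=-As$.

Adding $C$ times the first inequality to the third gives $(C-1/D)s<(C+1)\eps$, so $s<1.001\eps$. In the same way, the first two give $r<1.001\eps$. The second inequality now shows that $X_{11}-X<2\eps$. Hence $A<3282^2$, and
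\[
X_{11}-X=-As>-3282^2\cdot1.001\eps>-0.000095.
\]
Therefore
\[
[3;1,1,1,2,1,2,\tfrac94]=3+\tfrac{199}{314}<X_{11}<3+\tfrac{161}{254}=[3;1,1,1,2,1,2,\tfrac74],
\]
the outer terms being $3.6337579\ldots$ and $3.6338582\ldots$. By \eqref{e:1133}, $a_{11}\dots a_{21}=3w$.
\end{proof}

\begin{corollary}\label{c:gap}
The interval $(j_0,j_0+\eps)$ does not meet $L$.
\end{corollary}

\begin{proof}
Otherwise, by (A), it contains $m(a)=\lambda_0(a)$ for some periodic $a$. By Proposition~\ref{p:uniq} and repeated use of Proposition~\ref{p:rep}, $a=\dots w3^*\overline{w3}$ up to transposition. Since $a$ is periodic, $a=\overline{w3^*}$. Then $\lambda_0(a)=j_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
The sequence in the theorem is
\[
a=\overline{12}\,3311133113212311333\,w3^*\,\overline{w3}.
\]
By inspection, Lemma~\ref{l:small} applies at every position except the positions $11k$ with $k\geq-1$. At these, $X_{11k}=X$, so $\lambda_{11k}-j_0=Y_{11k}-Y$. Since $Y_{11(k+1)}=g(Y_{11k})$, formula \eqref{e:fg} shows that these differences alternate in sign and decrease in absolute value. The first is negative, because
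\[
Y_{-11}=[3;3,3,1,1,3,2,1,2,3,1,1,3,3,1,1,1,3,3,1+\sqrt3]=3.304828069409\ldots.
\]
So the largest occurs at $k=0$, and
\[
m(a)-j_0=\frac{Y-Y_{-11}}{\theta(833Y_{-11}+528)}=8.756883\ldots\cdot10^{-12}\in(0,\eps).
\]
This gives the stated value of $m(a)$, and Corollary~\ref{c:gap} shows that $m(a)\notin L$.
\end{proof}

\section{Freiman's gap}\label{s:Fr}

Put
\[
\gamma=[0;\overline{3,1,3,1,2,1}]=0.26393151\ldots,\qquad\delta=[0;\overline{4,4,4,3,2,3}]=0.23605853\ldots.
\]
Then $\nu=4+\xi+\eta$, where
\[
\xi=[0;3,1,3,1,3+\delta],\qquad\eta=[0;3,1,3,1,2,1,1,3,3+\gamma].
\]
We need Freiman's result in the following form.

\begin{proposition}\label{p:Fr}
If $4.52782953<m(a)=\lambda_0(a)<\mu$, then $a_0=4$ and, up to transposition, $x_0\leq\xi$ and $y_0\leq\eta$.
\end{proposition}

\subsection{Preliminaries}

Call $a$ \emph{admissible} if its digits are at most $4$ and no $4$ is adjacent to a $1$ or a $2$. Since $4+1/3+1/5>4.53$, every sequence with $m(a)<\mu$ is admissible.

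The tails of an admissible sequence lie between $[0;4,3]=3/13$ and $[0;\overline{1,3}]<0.7913$. Those beginning with $2$ are below $[0;2,4]=4/9$. Hence the first digit of a tail confines it as follows:
\begin{equation}\label{e:ranges}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
\text{first digit}&4&3&2&1\\ \hline
\text{range}&(\frac3{13},\frac{13}{55})&(0.26376,\frac5{16})&(\frac5{14},\frac49)&(\frac59,0.7913)
\end{array}
\end{equation}
A \emph{hole} is a subinterval of $(0,1)$ containing no tail of any sequence with $m(a)<\mu$. Thus $[13/55,0.26376]$, $[5/16,5/14]$ and $[4/9,5/9]$ are holes. Every map $\tau\mapsto[0;c_1,\dots,c_k+\tau]$ with positive integers $c_i$ sends holes to holes.

\begin{lemma}\label{l:three}
Let $a$ be admissible with $a_0\leq3$. If $a\neq\dots313^*13\dots$, or if $a=\dots4313^*1343\dots$ up to transposition, then $\lambda_0(a)<4.5278$. Otherwise $\lambda_0(a)>\mu$.
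\end{lemma}

\begin{proof}
A tail not beginning with $13$ is below $[0;1,2.7913]<0.7363$. So $\lambda_0<3+0.7913+0.7363=4.5276$ unless $a=\dots313^*13\dots$. In that case
\[
\lambda_0=\frac92+\frac1{16X_3+4}+\frac1{16Y_{-3}+4},
\]
and we apply \eqref{e:ranges}. If $a_3\le3$ or $a_{-3}\le3$, the last two terms sum to more than $1/64.8+3/220>0.029$. If $X_3$ and $Y_{-3}$ both begin with $44$, they sum to more than $110/3948>0.02786$. In the remaining case they sum to less than $1/72.2+13/932<0.0278$.
\end{proof}

\begin{lemma}\label{l:ext}
Suppose that $m(a)<\mu$, and read $a$ in either direction.
\begin{itemize}
\item[(i)] A tail that comes after $1$, $2$ or $33$ is at least $\gamma$.
\item[(ii)] A tail that begins with $44$ is at least $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The following words and their transposes do not occur in $a$, because the lower bound shown for $x_0+y_0$ exceeds $0.5279$:
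\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
4^*33,\ 4^*34&34^*32&444^*321,\ 444^*322\\ \hline
\frac3{10}+\frac3{13}&\frac27+\frac14&[0;3,2+\frac5{14}]+[0;4,4,5]=\frac{33}{113}+\frac{21}{89}
\end{array}
\]
By Lemma~\ref{l:three}, every $31313$ has a $4$ on each side.

Suppose a tail were smaller than claimed, and consider the first digit at which it differs from $\gamma$ or $\delta$. In (i), that digit completes $14$, $24$, $334$, or a $31313$ not preceded by $4$. In (ii), it completes $41$, $42$, $433$, $434$, $444321$, $444322$ or $2343$. All of these are excluded.
\end{proof}

Now let $a$ be as in Proposition~\ref{p:Fr}. By Lemma~\ref{l:three}, $a_0=4$. Writing $x=x_0$ and $y=y_0$, we have
\begin{equation}\label{e:t}
0.52782953<x+y<\mu-4<0.52782957.
\end{equation}

\subsection{The word $44$}

Suppose that a neighbour of $a_0$ is $4$, say $a_{-1}=4$. Then $y=1/(4+z)$ with $z=y_{-1}$. The inequality $\lambda_{-1}\le\lambda_0$ says that $z+1/(4+x)\le x+1/(4+z)$, so $z\leq x$. Put
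\[
P=[0;3,2,2+\gamma]=0.2932939\ldots,\qquad Q=[0;3,2,1,1+\gamma]=0.2949081\ldots.
\]
Then $\mu-4=Q+1/(4+P)$, and $(P,Q)$ is a hole by Lemma~\ref{l:ext}(i). The intervals $[\frac{37}{127},\frac{33}{113}]$ and $[\frac{277}{939},\frac{313}{1061}]$ are also holes. Indeed, they are the images of $[\frac5{16},\frac5{14}]$ under $[0;3,2+\tau]$ and $[0;3,2,1,1,3+\tau]$.

In each line below, the first implication uses \eqref{e:t} and the second crosses a hole:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lclcl}
z>\frac3{13}&\Longrightarrow&x>0.2914>\frac{37}{127}&\Longrightarrow&x>\frac{33}{113},\\
x>\frac{33}{113}&\Longrightarrow&z>0.24>\frac{13}{55}&\Longrightarrow&z>0.26376,\\
z>0.26376&\Longrightarrow&x>0.2932947>P&\Longrightarrow&x\geq Q,\\
x\geq Q&\Longrightarrow&z>P&\Longrightarrow&z\geq Q,\\
z\geq Q&\Longrightarrow&x>0.294995>\frac{277}{939}&\Longrightarrow&x>\frac{313}{1061}.
\end{array}
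\]
Since $z\le x$, we get $x+y\geq x+1/(4+x)>0.527833$. This contradicts \eqref{e:t}.

\subsection{The word $343$}

We are left with $a=\dots34^*3\dots$. Around any occurrence of $343$, the two tails at the digit $4$ exceed $0.26376$ and have sum less than $0.52783$. So both lie in $(0.26376,0.26407)$.

We may assume that $x\le y$. Then
\[
[0;3,1,3,1]<x<0.263915<\tfrac{90}{341}=[0;3,1,3,1+\tfrac5{14}].
\]
Hence $a_1\dots a_5=31313$, and Lemma~\ref{l:three} gives $a_6=4$. Thus
\[
x=[0;3,1,3,1,3,4+x_6]=\frac{81+19x_6}{307+72x_6}.
\]
We compare $y$ with the decreasing function
\[
G(c)=[0;3,1,3,1,2,1,1,3,c]=\frac{118c+33}{447c+125},
\]
for which
\[
G(3)=0.26398362\ldots,\quad G(3.8)=0.26398332\ldots,\quad G(4.2)=0.26398322\ldots.
\]

If $a_7=3$, then $a_5a_6a_7=343$, so $0.26376<x_6<0.26407$ and $0.26384627<x<0.26384629$. By \eqref{e:t}, $0.26398324<y<0.26398330$. This forces $3.8<Y_{-9}<4.2$, contrary to \eqref{e:ranges}.

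Therefore $a_7=4$. Now $3/13<x_6<13/55$, so $0.26384597<x<0.26384603$ and $0.2639835<y<0.2639836$. Hence $y=G(c)$ with $3<c<3.8$. We have shown that
\[
x=[0;3,1,3,1,3,4,4,\dots],\qquad y=[0;3,1,3,1,2,1,1,3,3,\dots].
\]
Lemma~\ref{l:ext} gives $x_5\ge\delta$ and $y_{-9}\geq\gamma$, that is, $x\le\xi$ and $y\le\eta$. This proves Proposition~\ref{p:Fr}.\qed

\section{Gaps accumulating at Freiman's gap}\label{s:gaps}

We show that both $M$ and its complement approach $\nu$ from below.

\begin{lemma}\label{l:in}
There are points of $M$ below $\nu$ and arbitrarily close to $\nu$.
\end{lemma}

\begin{proof}
Consider the admissible sequences
\[
a^{(k)}=\overline{323444}\,313134^*313121133\,(313121)^k\,\overline1.
\]
We have $\lambda_0(a^{(k)})<\nu$ and $\lambda_0(a^{(k)})\to\nu$. At every digit other than $4$, Lemma~\ref{l:three} gives $\lambda_n<4.5278$. At a digit $4$ in position $n\neq0$, one tail begins with $4$ and the other with $4$, $31$ or $3234$. So $\lambda_n<4+13/55+[0;3,2,3,5]<4.5278$ there as well. Hence $m(a^{(k)})=\lambda_0(a^{(k)})$ for large $k$.
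\end{proof}

\begin{lemma}\label{l:out}
There are points outside $M$ below $\nu$ and arbitrarily close to $\nu$.
\end{lemma}

\begin{proof}
A map $\phi(\tau)=[0;e_1,\dots,e_l+\tau]$ satisfies $|\phi'(\tau)|=(q+q'\tau)^{-2}$ with $0<q'\leq q$. So for intervals $I,J\subset[\tau_0,\tau_1]\subset[0,1]$,
\begin{equation}\label{e:dist}
\frac{|\phi(I)|}{|\phi(J)|}\leq\Bigl(\frac{1+\tau_1}{1+\tau_0}\Bigr)^2\frac{|I|}{|J|}.
\end{equation}
Let $\phi_n$ be the map of this form given by the first $5+6n$ digits of $\xi$. Let $\psi_k$ be the one given by the first $9+2k$ digits of $\eta$. These maps are decreasing. Moreover $\xi=\phi_n(\delta)$ and $\eta\in\psi_k((1/4,4/9))$. We therefore obtain holes
\begin{align*}
\phi_n([\tfrac{13}{55},\tfrac5{19}])&=[\xi-b_n-b_n',\ \xi-b_n],\\
\psi_k([\tfrac49,\tfrac59])&=[\eta-c_k-c_k',\ \eta-c_k],
\end{align*}
where $b_n,b_n',c_k,c_k'$ are positive and tend to $0$.

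Applying \eqref{e:dist} to $\phi_n$ on $[\delta,5/19]$ gives
\[
\frac{b_n}{b_n'}<1.045\cdot\frac{0.000314}{0.02679}<\frac1{80}.
\]
Next, $\psi_{k+1}(\tau)=\psi_k([0;d,1+\tau])$ with $d\in\{2,3\}$. So $c_{k+1}'=|\psi_k(J)|$, where $J$ is $[\frac{13}{35},\frac{14}{37}]$ or $[\frac{13}{48},\frac{14}{51}]$. In both cases $|J|\geq1/272$. Applying \eqref{e:dist} to $\psi_k$ on $[1/4,4/9]$ gives
\[
\frac{c_k}{c_{k+1}'}\leq\Bigl(\frac{52}{45}\Bigr)^2\cdot\frac7{36}\cdot272<80.
\]

Given a large $n$, let $k$ be the largest index with $c_k'>b_n$. Then
\[
c_k<80c_{k+1}'\leq80b_n<b_n'.
\]
The number $t=\nu-b_n-c_k$ thus lies in $(\nu-81b_n,\nu)$. Suppose that $t\in M$. By (B) and Proposition~\ref{p:Fr}, there are tails $x\leq\xi$ and $y\leq\eta$ of a sequence with Markov value $t$ such that
\[
(\xi-x)+(\eta-y)=b_n+c_k<\min\{b_n+b_n',\,c_k+c_k'\}.
\]
Since $x$ and $y$ avoid the two holes, we get $\xi-x<b_n$ and $\eta-y<c_k$. This contradicts the equality above, so $t\notin M$.
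\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By Lemmas~\ref{l:in} and~\ref{l:out}, there is a sequence $m_1<t_1<m_2<t_2<\cdots$ converging to $\nu$ with $m_n\in M$ and $t_n\notin M$. As $M$ is closed, $t_n$ lies in a maximal gap $(\alpha_n,\beta_n)\subset(m_n,m_{n+1})$. These gaps are distinct, and $\beta_n\to\nu$.
\end{proof}

\end{document}
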